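\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\tw}{^{[1]}}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\title[When are quantum endomorphism algebras cellular?]{When are the endomorphism algebras of tensor powers of Weyl modules cellular?}
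\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D(d)$ be a Weyl module for quantum $\mathfrak{sl}_2$. Andersen, Lehrer and Zhang showed that $\End(\D(d)^{\ot r})$ is cellular when $[d]!$ is invertible. We show that some hypothesis is necessary and find the optimal one: over a finitely generated base ring, the algebra is cellular for all $r$, or even for infinitely many $r$, if and only if the quantum binomial coefficients $\qb di$ are units. Over a field of characteristic zero we decide cellularity for every $d$, $r$ and $q$. In odd characteristic, when $q^2$ has odd order, we decide it for every $d$ and every $r\geq 8$. The classification includes infinite families of cellular algebras for which the tensor power is not a tilting module.
\end{abstract}
\maketitle

\section{Introduction.}

\subsection{Notation}
Put $A=\Z[q^{\pm\frac12}]$. We write $\U_A$ for Lusztig's integral form of $\U_q(\mathfrak{sl}_2)$ and $\D_A(d)$ for its Weyl module of highest weight $d$. Given a commutative $A$-algebra $R$, set
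$$E_r(d,R)=\End_{\U_R}(\D_R(d)^{\ot r}).$$
An algebra is called cellular if it admits some cell datum in the sense of \cite{GL}. No restriction is placed on the involution or on the poset.

The letter $k$ denotes a field which is an $A$-algebra. Its characteristic is $p$, where $p=\infty$ stands for characteristic zero. The least positive integer with $[\ell]=0$ in $k$ is $\ell$, and $\ell=\infty$ if there is none. Thus $\ell=p$ if $q^2=1$ in $k$, and otherwise $\ell$ is the order of $q^2$. Let $\CP$ be the set of finite numbers among $\ell,\ell p,\ell p^2,\dots$. We say that the product $ra$ {\em has no carries} if $r$ times each base $p$ digit of $a$ is less than $p$. This is automatic when $p=\infty$.

\subsection{The main results}
Andersen, Lehrer and Zhang \cite[Theorem 1.1]{ALZ} proved that $E_r(d,R)$ is cellular for all $r$ if $[d]!$ is invertible in $R$. Later, Andersen, Stroppel and Tubbenhauer \cite{AST} showed that over a field the endomorphism algebra of any tilting module is cellular; see also \cite{BT}. This covers $E_r(d,k)$ when $\D_k(d)$ is simple, that is, when all $\qb di$ are non-zero in $k$. The same condition governs the existence of the Jones--Wenzl idempotent, by Webster's appendix to \cite{EL}. The resulting truncations of Temperley--Lieb algebras are studied in \cite{Sp}.

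These results all concern tilting modules. However $E_r(d,A)$ is free over $A$ and commutes with base change for every $d$ \cite[\S5.1]{ALZ}, so one may ask whether it is always cellular. It is not, and our main theorem gives the exact condition.

\begin{thm}\label{thm:main}
Let $d\geq1$, and let $R$ be a commutative noetherian $A$-algebra whose maximal ideals all have residue fields of positive characteristic (for example, any finitely generated one). The following are equivalent.
\begin{enumerate}
\item $E_r(d,R)$ is cellular for all $r$.
\item $E_r(d,R)$ is cellular for infinitely many $r$.
\item $\qb di$ is a unit of $R$ for $0\leq i\leq d$.
\end{enumerate}
\end{thm}

The implication (3)$\Rightarrow$(1) is essentially contained in the work just cited. The new assertion is (2)$\Rightarrow$(3). Over fields we can also treat individual values of $r$.

\begin{thm}\label{thm:zero}
Let $p=\infty$, $d\geq\ell$ and $r\geq 1$, and write $d=a\ell+b$ with $0\leq b<\ell$. Then $E_r(d,k)$ is cellular if and only if
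$$b=\ell-1,\qquad\text{or}\qquad (r-1)b<\ell,\qquad\text{or}\qquad (r,b)=(3,\ell-2).$$
\end{thm}

For $d<\ell$ the algebra is cellular by \cite{ALZ}, so this settles characteristic zero. The case $\ell\mid d$ shows that the assumption on residue fields in Theorem \ref{thm:main} is needed.

\begin{thm}\label{thm:p}
Let $p<\infty$, suppose that $\D_k(d)$ is not simple, and write $d=a\ell+b$ with $0\leq b<\ell$. Then $E_r(d,k)$ is cellular in each of the following cases.
\begin{enumerate}
\item[(i)] $b\leq\ell-2$, $(r-1)b<\ell$, and $ra$ has no carries.
\item[(ii)] $b=\ell-1$, and $r\cdot(d\bmod P)<P$ for all $P\in\CP$ not dividing $d+1$.
\end{enumerate}
Conversely, if $r\geq8$, $\ell$ and $p$ are odd, and $E_r(d,k)$ is cellular, then {\rm(i)} or {\rm(ii)} holds. When $b\leq \ell-2$ the converse needs only $r\geq 8$ and $\ell\geq3$.
\end{thm}

In particular, for $\ell,p$ odd and $r\geq\max(8,p)$, the algebra $E_r(d,k)$ is cellular exactly when $\D_k(d)$ is simple. The bound $p$ is sharp, as $d=\ell$ shows. This applies to the group $\mathrm{SL}_2$ in odd characteristic.

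We do not obtain the full classification in positive characteristic. The converse in Theorem \ref{thm:p} is not proved for $r\leq7$, for $\ell=2$, or for $b=\ell-1$ with $\ell p$ even. In the last two cases Theorem \ref{thm:main} still gives the answer for large $r$. Some restriction on $r$ is unavoidable, because $\D_k(d)^{\ot2}$ is projective over a $q$-Schur algebra and so $E_2(d,k)$ is always cellular. For decompositions of products of two (dual) Weyl modules, see \cite{DM} and its references.

Our negative results start from the known fact that a cellular involution fixes the simple modules \cite{GL,KX}. Maps into a tensor power of a Weyl module must then behave like maps out of it, and we detect the difference with the small quantum group. In one range we use the cell order instead.

\section{Weyl modules and specialisation.}

\subsection{Filtrations}
Unless a base ring is named we work over $k$. Modules are finite dimensional and of type 1, and the braiding is used to reorder tensor factors. As usual $\nabla(t)$, $L(t)$ and $T(t)$ are the dual Weyl, simple and indecomposable tilting modules. We put $V=\D(1)$ and $\D(-1)=0$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $\add Y$ for the class of summands of direct sums of copies of $Y$. General references are \cite{AW,Do,STWZ}.

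The tensor identity and Kempf vanishing give the following, as in \cite[\S5.1]{ALZ}.
\begin{equation}\label{eq:kempf}
\parbox{0.82\textwidth}{\em If the weights of $Y$ are at most $m+1$, then $\nabla(m)\ot Y$ has a good filtration and $\D(m)\ot Y$ has a Weyl filtration.}
\end{equation}
So $\D(m)\ot\nabla(m')$ is tilting when $|m-m'|\leq1$. Throughout the paper we put
$$M=\D(d)^{\ot r}.$$
Then $M^*\ot M$ is tilting, and for $X,Y\in\add M$ we have
\begin{equation}\label{eq:dim}
\dim\Hom(X,Y)=\textstyle\sum_t(X:\D(t))(Y:\D(t)).
\end{equation}
We also use the standard exact sequence
\begin{equation}\label{eq:cg}
0\to\D(m+m')\to\D(m)\ot\D(m')\to\D(m-1)\ot\D(m'-1)\to0.
\end{equation}

\begin{lem}\label{lem:st}
Let $p<\infty$ and $P\in\CP$.
\begin{enumerate}
\item If $t\geq P-1$ and $Y_1,\dots,Y_m$ have weights less than $pP$, then $T(t)\ot Y_1\ot\dots\ot Y_m$ is tilting.
\item If $T(t)\mid\D(P-1)\ot Y$ for some $Y$, then $t\geq P-1$.
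\end{enumerate}
\end{lem}
\begin{proof}
The module $S=\D(P-1)$ is simple and self-dual. We have $T(t)\mid S\ot V^{\ot(t-P+1)}$ and $S\mid S^{\ot3}$. So for (1) it suffices that $S\ot L(\nu)$ be tilting for $\nu=\nu_0+\nu_1P$ with $\nu_0<P$, $\nu_1<p$. By Steinberg's tensor product theorem this module is $L(P-1+\nu_1P)\ot L(\nu_0)$. The first factor is a simple Weyl module, so \eqref{eq:kempf} applies.

For (2), the elements $F^{(i)}$ with $i<P$ span a local algebra over which $S$ is free. So are $S\ot Y$ and its summands. Hence $F^{(P-1)}T(t)\neq0$.
\end{proof}

\subsection{Projection to the highest weight}
Let $m=m_1+\dots+m_h$. Over the fraction field of $A$, the projection of $\bigotimes_j\D(m_j)$ onto $\D(m)$ is the orthogonal projection for the contravariant form. Writing $v$ for highest weight vectors and $i=\sum i_j$, it is given up to powers of $q$ by
\begin{equation}\label{eq:proj}
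F^{(i_1)}v\ot\dots\ot F^{(i_h)}v\ \longmapsto\ \qb mi^{-1}\prod_j\qb{m_j}{i_j}\;F^{(i)}v .
\end{equation}

\begin{lem}\label{lem:split}
If $\sum_j(m_j\bmod P)<P$ for all $P\in\CP$, then $\D(m)\mid\bigotimes_j\D(m_j)$. In particular $\D(t)\ot V\cong\D(t+1)\oplus\D(t-1)$ if $\ell\nmid t+1$.
\end{lem}
\begin{proof}
Up to a unit, $\qb mi$ is the product of the cyclotomic polynomials $\Phi_P(q^2)$ over all integers $P>1$ with $i\bmod P>m\bmod P$. Such a factor vanishes in $k$ only if $P\in\CP$. In that case the hypothesis gives $i_j\bmod P>m_j\bmod P$ for some $j$, so the factor cancels in \eqref{eq:proj}. Thus the projection specialises to $k$.
\end{proof}

\begin{prop}\label{prop:jw}
If all $\qb di$ are units in the noetherian $A$-algebra $R$, then $E_r(d,R)$ is cellular for all $r$.
\end{prop}
\begin{proof}
By base change we may take $R=A[\qb di^{-1}:0\leq i\leq d]$. By \eqref{eq:proj} the Jones--Wenzl projection $V^{\ot d}\to\D(d)$ is defined over $R$. This is the only use made of the invertibility of $[d]!$ in \cite[\S\S2--4]{ALZ}, so the cell datum constructed there is one for $E_r(d,R)$.
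\end{proof}

\subsection{The Frobenius twist}\label{ss:frob}
Let $\ell<\infty$. The letter $c$ always denotes an integer with $0\leq c\leq\ell-2$, and we put
$$\bar c=\ell-2-c,\qquad Q(c)=T(2\ell-2-c),\qquad \St=L(\ell-1).$$
Lusztig's Frobenius map \cite[Ch.~35]{Lu} gives an exact monoidal functor $Z\mapsto Z\tw$ from $\U'$-modules to $\U$-modules. Here $\U'$ is the specialisation at $q^{\ell^2}=\pm1$, for which $p$ plays the role of $\ell$. A module which is to be twisted is understood to be a $\U'$-module with all weights of the same parity. Let $u$ be the small quantum group generated by $E$, $F$ and the projections onto the weight classes modulo $2\ell$. It is a finite dimensional Hopf algebra. We recall the following facts \cite{APW,AW}, \cite[Ch.~3]{Do}.

\smallskip\noindent{\bf(F1)} The functor $Z\mapsto\St\ot Z\tw$ is fully faithful, and sends $\D(m)$ and $T(m)$ to $\D(m\ell+\ell-1)$ and $T(m\ell+\ell-1)$. Also $Q(c)\ot T(m)\tw\cong T(2\ell-2-c+m\ell)$, and there are exact sequences
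\begin{gather}
0\to L(\bar c)\ot\D(m-1)\tw\to\D(m\ell+c)\to L(c)\ot\D(m)\tw\to0,\label{eq:two}\\
0\to\D((m+1)\ell+\bar c)\to Q(c)\ot\D(m)\tw\to\D(m\ell+c)\to0.\label{eq:Q}
\end{gather}

\noindent{\bf(F2)} Over $u$, the module $L(c)\ot Z\tw$ is semisimple and isotypic, and its type determines $c$ and the parity of $Z$. Its projective cover and injective hull is $Q(c)\ot Z\tw$, whose Loewy layers are
$$L(c)\ot Z\tw,\qquad L(\bar c)\ot(V\ot Z)\tw,\qquad L(c)\ot Z\tw.$$
The module $T(t)$ is $u$-projective if and only if $t\geq\ell-1$.

\smallskip\noindent{\bf(F3)} Let $x\in\End Q(c)$ map the head onto the socle. If $Z,Z'$ have equal parity, then
$$\Hom(Q(c)\ot Z\tw,Q(c)\ot Z'^{[1]})=k[x]/(x^2)\ot\Hom(Z,Z').$$
If they have opposite parity, a map $Q(c)\ot Z\tw\to Q(\bar c)\ot Z'^{[1]}$ kills the $u$-socle and lands in the $u$-radical. Taking the induced map from head to middle layer, or from middle layer to socle, identifies the space of such maps with $\Hom(Z,V\ot Z')$, or with $\Hom(V\ot Z,Z')$.

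\smallskip\noindent{\bf(F4)} If $p=\infty$, then $\U'$-modules are semisimple, $u$-projective $\U$-modules are projective and tilting, and \eqref{eq:Q} does not split.

\smallskip
A $\U$-map is {\em null} if it factors, as a $u$-map, through a projective $u$-module. Null maps form a tensor ideal. If $X$ has non-zero quantum dimension then $k\mid X\ot X^*$, so $f\ot1_X$ is null only if $f$ is.

For $y,z\leq\ell-1$, characters show that $L(y)\ot L(z)$ is the direct sum of the $T(t)$ with $\ell-1\leq t\leq y+z$ and the $L(c)$ with $|y-z|\leq c\leq\min(y+z,2\ell-4-y-z)$, where $t\equiv c\equiv y+z\pmod 2$. In particular $L(\ell-2)\ot L(c)$ is the sum of $L(\bar c)$ and a $u$-projective module. For $b\leq \ell-2$ let $\CF_r(b)$ be the set of $c$ with $L(c)\mid L(b)^{\ot r}$.

\begin{lem}\label{lem:fusion}
\begin{enumerate}
\item If $y_i\leq\ell-1$ and $w=\sum y_i$, then $T(t)\mid\bigotimes_iL(y_i)$ for all $t\equiv w\pmod2$ with $\ell-1\leq t\leq w$.
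\item If $r\geq2$ and $b\leq\bar b$, then $\CF_r(b)=\{c: c\leq rb,\ c\equiv rb\pmod2\}$. In general $\CF_r(b)$ equals $\CF_r(\bar b)$ for $r$ even, and $\{\bar c:c\in\CF_r(\bar b)\}$ for $r$ odd.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write the product as $N\ot L(y)$ and use induction. If $t-y\geq\ell-1$, then $T(t-y)\mid N$ and $T(t)\mid T(t-y)\ot L(y)$. Otherwise $y\geq 1$, and $N$ has a summand $L(w-y)$ with $w-y<\ell$, or $\St$, or $T(\ell)=\St\ot V$. Apply the formula for two factors, noting in the last case that $\St\ot L(y-1)\mid\St\ot V\ot L(y)$.

(2) Use induction on $r$: if $b\leq\bar b$ then $L(c)\mid L(|c-b|)\ot L(b)$ for every $c$. The second statement follows from the formula for $L(\ell-2)\ot L(\bar b)$.
\end{proof}

\section{The module $\D(d)^{\ot r}$.}\label{sec:M}

In this section $d=a\ell+b$ with $a\geq1$ and $0\leq b\leq\ell-2$. Put $n=ra$ and
$$M^\circ=\D(a\ell)^{\ot r},\quad Z_s=\D(a)^{\ot s}\ot\D(a-1)^{\ot(r-s)},\quad N_s=L(b)^{\ot s}\ot L(\bar b)^{\ot(r-s)}.$$
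By \eqref{eq:two}, $M$ has a filtration $M_0\subset\dots\subset M_r=M$ in which $M_s/M_{s-1}$ is a sum of copies of $N_s\ot Z_s\tw$. The corresponding filtration of $M^\circ$ is written $M^\circ_s$.

\subsection{Layered modules}
Call a module {\em layered} if it is filtered by modules $N\ot Z\tw$, where each $N$ is tilting and $Z^*\ot Z'$ is tilting for any two of the modules $Z,Z'$ which occur. By \eqref{eq:kempf}, $M$ is layered.

\begin{lem}\label{lem:layer}
Let $Y$ be layered.
\begin{enumerate}
\item If $N\ot Z\tw$ is a layer and $I\mid N$ is $u$-projective, then $I\ot Z\tw\mid Y$.
\item Let $Y'$ be a term of the filtration and $X$ any module. Suppose that for each layer $N\ot Z\tw$ of $Y'$ and each $L(c)\mid N$, every map $L(c)\ot Z\tw\to X$ extends to $Q(c)\ot Z\tw$. Then every map $Y\to X$ differs by a null map from one which vanishes on $Y'$.
\end{enumerate}
\end{lem}
\begin{proof}
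If $I$ is a $u$-projective tilting module, then $N'^*\ot I\ot(Z'^*\ot Z)\tw$ is tilting by (F1), for any layer $N'\ot Z'^{[1]}$. Hence
\begin{equation}\label{eq:ext}
\Ext^1(N'\ot Z'^{[1]},I\ot Z\tw)=0=\Ext^1(I\ot Z\tw,N'\ot Z'^{[1]}).
\end{equation}
This gives (1). For (2), suppose $f:Y\to X$ vanishes on a term $Y''\subsetneq Y'$, and let $N\ot Z\tw$ be the next layer. Embed $N$ in a $u$-projective tilting module $I$ by replacing each summand $L(c)$ by $Q(c)$. By hypothesis the map induced by $f$ on this layer extends to $g:I\ot Z\tw\to X$. By \eqref{eq:ext} the embedding of the layer extends to $h:Y/Y''\to I\ot Z\tw$. Then $gh$ is null and $f-gh$ vanishes on the next term.
\end{proof}

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item The quotient $M^\circ/\D(n\ell)$ is $u$-projective. For any non-zero map $Z\to\D(n-1)$, the composite $L(\ell-2)\ot Z\tw\to\D(n\ell)\subset M^\circ$ is not null.
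\item For $c\in\CF_r(b)$ there is a map $j:L(c)\ot M^\circ\to M$ with a left inverse modulo null maps.
\item If $ra$ has no carries, then $\D(n)\mid Z_r$ and $\D(n-1)\mid Z_{r-1}$. Moreover $M$ is the sum of a $u$-projective module and the modules $\D(n\ell+c)$, each taken as often as $L(c)$ is a summand of $L(b)^{\ot r}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:cg}, since $\D(a\ell-1)$ is $u$-projective. So $\D(n\ell)$ is a $u$-summand of $M^\circ$. By \eqref{eq:two} and (F2) it has no non-zero injective $u$-submodule. But a non-zero null map from a semisimple $u$-module would extend to an embedding of an indecomposable injective one. This proves (1).

Lemma \ref{lem:split} and induction on $c$ show that, for $m\geq1$, the module $L(c)\ot\D(m\ell)$ is the sum of $\D(m\ell+c)$ and a $u$-projective module. So $L(b)^{\ot r}\ot M^\circ$ is the sum of $M$ and a $u$-projective module, and (2) follows. If $ra$ has no carries, Lemma \ref{lem:split} gives $\D(n)\mid Z_r$, $\D(n-1)\mid Z_{r-1}$ and $\D(n\ell)\mid M^\circ$, whence (3).
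\end{proof}

\subsection{Maps out of $M$}
Call a $\U'$-module {\em small} if it is a direct sum of summands of products $Y_1\ot\dots\ot Y_r$, where all $Y_i$ have weights at most $a$ and $Y_1$ has weights at most $a-1$. For example $Z_s$ is small for $s<r$.

\begin{lem}\label{lem:lift}
If $Z$ is small, every map $M\to L(c)\ot Z\tw$ lifts to $Q(c)\ot Z\tw$.
\end{lem}
\begin{proof}
The kernel of $Q(c)\to L(c)$ is $\D(\ell+\bar c)$, which is a summand of $\D(\ell)\ot V^{\ot\bar c}$ by Lemma \ref{lem:split}. By \eqref{eq:kempf}, the modules $\nabla(d)\ot\D(\ell)\ot Y_1\tw$ and $\nabla(d)\ot Y_i\tw$ have good filtrations. Hence so does $M^*\ot\D(\ell+\bar c)\ot Z\tw$, and $\Ext^1(M,\D(\ell+\bar c)\ot Z\tw)=0$.
\end{proof}

\section{Proof of the main theorem.}

\subsection{A key lemma}
For modules $X,T,T'$, put
\begin{align*}
\CR(X)&=\{f:X\to T\mid gf=0\text{ for all }g:T\to T'\},\\
\CL(X)&=\{f:T\to X\mid fg=0\text{ for all }g:T'\to T\}.
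\end{align*}

\begin{definition}
A module $Y$ is {\em balanced} if for all $X,T,T'\in\add Y$,
$$\dim\CR(X)=\dim\CL(X),\qquad\dim\big(\CR(T)\Hom(X,T)\big)=\dim\big(\Hom(T,X)\CL(T)\big).$$
\end{definition}

\begin{lem}\label{lem:bal}
\begin{enumerate}
\item If $\End Y$ is cellular, then $Y$ is balanced.
\item If $d=a\ell+\ell-1$ and $M$ is balanced, then so is the $\U'$-module $\D(a)^{\ot r}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every simple module of a cellular algebra has a non-degenerate form which is invariant for the involution $*$ \cite[\S\S2--3]{GL}. So any idempotent $e$ is conjugate to $e^*$, and $*$ induces a linear anti-equivalence of $\add Y$ which fixes each isomorphism class. This interchanges the two sides of each equation.

(2) We have $M=\St^{\ot r}\ot(\D(a)^{\ot r})\tw$. By Lemma \ref{lem:fusion}, $\St^{\ot r}$ has a summand $Q$ equal to $\St$ or $Q(0)$. By (F1) and (F3), the functor $Z\mapsto Q\ot Z\tw$ on $\add(\D(a)^{\ot r})$ tensors each Hom space with $\End Q$. So it multiplies all four dimensions by $\dim\End Q$.
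\end{proof}

\begin{lem}\label{lem:key}
In the setting of \S\ref{sec:M}, let $M$ be balanced and $Z$ small. Suppose that $T=Q(c)\ot Z\tw$ and $T'=Q(\bar c)\ot(V\ot Z)\tw$ lie in $\add M$. Then every map $L(c)\ot Z\tw\to M$ extends to $T$.
\end{lem}
\begin{proof}
Put $S=L(c)\ot Z\tw$. By (F3), every map $T\to T'$ kills the $u$-socle $S$, and the one given by the identity of $V\ot Z$ has kernel exactly $S$. Dually, the images of the maps $T'\to T$ span the $u$-radical of $T$. Therefore
$$\CR(X)=\Hom(X,S),\qquad\CL(X)=\Hom(S,X),\qquad\CR(T)=x\End T=\CL(T).$$
Lemma \ref{lem:lift} says that $\CR(M)=\CR(T)\Hom(M,T)$. As $M$ is balanced, the inclusion $\Hom(T,M)\CL(T)\subseteq\CL(M)$ is also an equality. This is the assertion.
\end{proof}

\subsection{Large tensor powers}
To apply this we need many summands of $M$.

\begin{lem}\label{lem:present}
Let $p<\infty$. Choose $P\in\CP$ with $P>2d$, and put $C=P+2d$. Then $T(t)\mid M$ whenever $t\equiv rd\pmod2$ and $P+d\leq t\leq(r-C)d$.
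\end{lem}
\begin{proof}
Write $t=t'+m'd$ with $0\leq m'\equiv r\pmod 2$ and $P\leq t'<C$. Then $t'$ and $m=r-m'$ are even, and $m\geq C$. By \eqref{eq:cg}, $\D(d)^{\ot2}$ maps onto $V^{\ot2}$. So there is a surjection $\D(d)^{\ot m}\to V^{\ot m}$ whose kernel $Y$ is filtered by tensor products of modules with weights at most $2d$. By Lemma \ref{lem:st}, $T(t')\ot Y$ is tilting, so $\Ext^1(T(t'),Y)=0$. Since $T(t')\mid V^{\ot m}$ by Lemma \ref{lem:fusion}, we get $T(t')\mid\D(d)^{\ot m}$. Thus $M$ has the summand $T(t')\ot\D(d)^{\ot m'}$, which is tilting of highest weight $t$.
\end{proof}

\begin{prop}\label{prop:large}
If $p<\infty$ and $\D(d)$ is not tilting, then $M$ is not balanced for any sufficiently large $r$.
\end{prop}
\begin{proof}
By (F1), Lemma \ref{lem:bal}(2) and induction on $d$, we may assume that $d=a\ell+b$ with $a\geq1$ and $b\leq\ell-2$. Take $P$ and $C$ as in Lemma \ref{lem:present}. Fix $h\geq1$ with $p^h\geq a$ and $\ell p^h>P+d$, and put $w=2p^h+a$.

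For large $i$, write $2p^i-1=r_0a+\mu$ with $0\leq\mu<a$. We fix $i$ so large that
$$r_0a>w\qquad\text{and}\qquad r_0d\geq Cd+(w+3)\ell.$$
In the $\U'$-module $\D(r_0a-1)$, the vector $F^{(p^i-1-\mu)}v$ has weight $\mu$. It is a maximal vector, because $p$ divides $\binom{p^i-1+m}{m}$ for $0<m<p^i$. So there is a non-zero map
$$Z_*:=\D(p^h-1)^{\ot2}\ot\D(\mu)\twoheadrightarrow\D(\mu)\to\D(r_0a-1).$$
By Lemma \ref{lem:stable}(1) it gives a map $g:L(\ell-2)\ot Z_*\tw\to\D(a\ell)^{\ot r_0}$ which is not null.

Now let $r\geq r_0$ and choose $c\in\CF_r(b)$. Since $L(c)$ and $\D(a\ell)$ have non-zero quantum dimension, Lemma \ref{lem:stable}(2) shows that
$$f=j\circ(1\ot g\ot1):\ Y=L(c)\ot L(\ell-2)\ot Z_*\tw\ot\D(a\ell)^{\ot(r-r_0)}\longrightarrow M$$
is not null. The module $Y$ is filtered by modules $N\ot Z\tw$, with $N$ tilting and
$$Z=Z_*\ot\D(a)^{\ot s}\ot\D(a-1)^{\ot(r-r_0-s)}.$$
By Lemma \ref{lem:st}, $Z_*$ and all these $Z$ are tilting, so $Y$ is layered. Each $Z$ is small, since $Z_*$ is a sum of summands of modules $V^{\ot t}$ with $t\leq w<r_0a$.

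Let $L(c')\mid N$. The modules $Q(c')\ot Z\tw$ and $Q(\bar c')\ot(V\ot Z)\tw$ are tilting, and their weights have the parity of $rd$. These weights are at most $(w+3)\ell+(r-r_0)d\leq(r-C)d$. Both modules are summands of tensor multiples of $\St\ot\D(p^h-1)\tw=\D(\ell p^h-1)$, so their summands $T(t)$ have $t\geq P+d$ by Lemma \ref{lem:st}(2). By Lemma \ref{lem:present} both lie in $\add M$.

If $M$ were balanced, Lemma \ref{lem:key} would verify the hypothesis of Lemma \ref{lem:layer}(2) with $Y'=Y$. Then $f$ would be null, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:jw} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. If (3) fails, some $\qb di$ lies in a maximal ideal of $R$, with residue field $k$ of positive characteristic. Then $\D_k(d)$ is not simple, and so is not tilting. By Proposition \ref{prop:large} and Lemma \ref{lem:bal}, $E_r(d,k)=E_r(d,R)\ot_Rk$ is not cellular for large $r$. Since cell data specialise, (2) fails.
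\end{proof}

\section{Cellular structures, and characteristic zero.}

\subsection{Projective summands}
The new cellular structures come from the $q$-Schur algebra $S(2,m)$. Its modules are the $\U$-modules with weights at most $m$ and of the parity of $m$.

\begin{lem}\label{lem:schur}
Let $X$ be an $S(2,m)$-module with a Weyl filtration, such that $\Ext^1(X,\D(t))=0$ for all $t\leq m$. Then $X$ is projective and $\End X$ is cellular.
\end{lem}
\begin{proof}
The kernel of the projective cover of $X$ has a Weyl filtration, so the cover splits. The algebra $S=S(2,m)$ is cellular, and its involution fixes the weight idempotents $\xi_\mu$ \cite[Ch.~4]{Ma}. The projective cover $P(\mu)$ of $L(\mu)$ occurs exactly once in $S\xi_\mu$. So if $e\in\xi_\mu S\xi_\mu$ is an idempotent belonging to $P(\mu)$, then $ee^*\equiv e$ modulo the radical. Some polynomial in $ee^*$ is then a $*$-fixed idempotent belonging to $P(\mu)$. Hence $(\End X)^{\rm op}\cong fM_h(S)f$ for a $*$-fixed idempotent $f$ of a matrix algebra over $S$. This is cellular by \cite[Proposition 4.3]{KX}.
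\end{proof}

\begin{lem}\label{lem:projective}
Let $P\in\CP$ and $d=aP+e$, where $a\geq1$, $0\leq e<P$, and $ra$ has no carries. If $P\neq\ell$, assume that $P/p$ divides $e+1$. Then $\Ext^1(M,\D(t))=0$ for all $t<(ra+1)P$.
\end{lem}
\begin{proof}
We show that $M^*\ot\D(t)$ has a good filtration. The module $\D(e)$ is tilting, and so is $\D(e)\ot\D(t')$ for $t'<P$; when $P\neq\ell$ this is Lemma \ref{lem:st}. By Lemma \ref{lem:split} we have $\D(d)\mid\D(aP)\ot\D(e)$, and for $0\leq t'<P$,
$$\D(raP+t')\mid\D(aP)^{\ot r}\ot\D(t'),\qquad\D(raP-1)\mid\D(aP)^{\ot(r-1)}\ot\D(aP-1).$$
With \eqref{eq:kempf} this proves the claim for $t\geq raP-1$. For smaller $t$ use descending induction and the sequence $0\to\D(t+2)\to\D(t+1)\ot V\to\D(t)\to0$. A quotient of two modules with good filtrations has a good filtration.
\end{proof}

\begin{prop}\label{prop:suff}
The algebra $E_r(d,k)$ is cellular in cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:p}. It is also cellular if $p=\infty$, $d\geq\ell$, $b\leq\ell-2$, and either $(r-1)b<\ell$ or $(r,b)=(3,\ell-2)$.
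\end{prop}
\begin{proof}
In case (ii), let $P$ be the least element of $\CP$ not dividing $d+1$, and write $d=a'P+e$ with $0\leq e<P$. Then $a'\geq 1$, $ra'$ has no carries, and $rd<(ra'+1)P$. Lemmas \ref{lem:projective} and \ref{lem:schur} apply to $M$.

In the other cases we use the notation of \S\ref{sec:M}. Let $m_c$ and $m'_c$ be the multiplicities of the summands $L(c)$ and $Q(c)$ of $L(b)^{\ot r}$. By Lemmas \ref{lem:layer}(1) and \ref{lem:stable}(3), $M$ has the summand
$$M(c)=\D(n\ell+c)^{\oplus m_c}\oplus\big(Q(c)\ot\D(n)\tw\big)^{\oplus m'_c}.$$
Let $\Gamma=\{c:c\geq2\ell-2-rb\}$ if $(r-1)b<\ell$, and otherwise let $\Gamma=\{\ell-2\}$. Write $M=M^-\oplus\bigoplus_{c\in\Gamma}M(c)$.

For $c\in\Gamma$ we have $rb-c\leq2b$ and $rb<2\ell+c$. The weight $n\ell+rb-2i$ of $M$ and the weight $rb-2i$ of $L(b)^{\ot r}$ have equal multiplicities for $i\leq b$. So the first inequality gives
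$$(M:\D(n\ell+t))=(L(b)^{\ot r}:\D(t))\qquad\text{for }t=c,\ 2\ell-2-c.$$
By the second inequality and linkage, these numbers are $m_c+m'_c$ and $m'_c$. By \eqref{eq:Q}, all these Weyl factors lie in $M(c)$. Now \eqref{eq:dim} gives
$$\End M=\End M^-\times\prod_{c\in\Gamma}\End M(c).$$
If $(r-1)b<\ell$, then $rb\leq2\ell-2$ and the weights of $M^-$ are less than $(n+1)\ell$. So $\End M^-$ is cellular by Lemmas \ref{lem:projective} and \ref{lem:schur}. In the remaining case $p=\infty$ and $\CF_r(b)=\Gamma$. Then $M^-$ is tilting by Lemma \ref{lem:stable}(3) and (F4), and \cite{AST} applies.

It remains to treat $M(c)=\bigoplus_\alpha X_\alpha$, where each $X_\alpha$ is $W=\D(n\ell+c)$ or $Q(c)\ot\D(n)\tw$. Define $\pi_\alpha:X_\alpha\to W$ and $\iota_\alpha:W\to X_\alpha$ to be the identity in the first case. In the second, let $\pi_\alpha$ be the surjection in \eqref{eq:Q}, and $\iota_\alpha$ the composite $W\to L(c)\ot\D(n)\tw\subset X_\alpha$. Then $\pi_\alpha\iota_\alpha=0$, since $\End W=k$ and $\iota_\alpha$ is not injective. By \eqref{eq:dim}, the maps $\iota_\alpha\pi_\beta$ and the matrix units between the copies of $Q(c)\ot\D(n)\tw$ form a basis of $\End M(c)$. This basis is cellular, with the $\iota_\alpha\pi_\beta$ as the lower cell and with the involution exchanging $\alpha$ and $\beta$.
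\end{proof}

\subsection{Three summands}

\begin{prop}\label{prop:triple}
In the setting of \S\ref{sec:M}, suppose that $ra$ has no carries, $(r-1)b\geq\ell$ and $(r,b)\neq(3,\ell-2)$. Then $M$ is not balanced.
\end{prop}
\begin{proof}
Note that $r\geq3$ and $b\geq1$. We first find $c\in\CF_r(b)$ with
\begin{equation}\label{eq:c}
2\ell-2-rb\leq c\leq(r-2)b-2.
\end{equation}
This interval has centre $\bar b$ and radius $(r-1)b-\ell\geq0$, and its ends have the parity of $rb$. If $b\leq\bar b$, take whichever of $\bar b,\bar b-1$ has that parity. If $b>\bar b$, take $c=0$ for $r$ even, $c=b$ for odd $r\geq5$, and $c=b-2$ for $r=3$ (when $\bar b\geq1$). In each case \eqref{eq:c} holds, and $c\in\CF_r(b)$ by Lemma \ref{lem:fusion}(2).

By \eqref{eq:c} and Lemma \ref{lem:fusion}(1), $Q(c)\mid N_r$ and $Q(\bar c)\mid N_{r-1}$. So by Lemmas \ref{lem:layer}(1) and \ref{lem:stable}(3), $M$ has the summands
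$$X=Q(c)\ot\D(n)\tw,\qquad T=\D(n\ell+c),\qquad T'=Q(\bar c)\ot\D(n-1)\tw.$$
By \eqref{eq:Q}, $T$ embeds in $T'$, so $\CR(X)=0$. By (F2) there is no non-zero map $T'\to L(c)\ot\D(n)\tw$. So the non-zero composite $T\to L(c)\ot\D(n)\tw\subset X$ lies in $\CL(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
If $b=\ell-1$ then $\D(d)$ is simple, and Proposition \ref{prop:jw} applies. Otherwise combine Propositions \ref{prop:suff} and \ref{prop:triple} with Lemma \ref{lem:bal}.
\end{proof}

\begin{example}
Take $k=\C$, $\ell=3$ and $d=r=4$. The three summands are $T(16)$, $\D(12)$ and $T(12)$. The composite $T(16)\to\D(12)\to T(12)$ is non-zero, while every composite in the opposite direction vanishes. Thus $E_4(4,\C)$ is not cellular at this root of unity, and $E_4(4,A)$ is not cellular either.
\end{example}

\section{Positive characteristic.}

We now prove the converse in Theorem \ref{thm:p}. Throughout, $p<\infty$ and $\ell\geq3$. Since cell data survive field extension, we take $k$ algebraically closed.

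\subsection{Detecting carries}

\begin{lem}\label{lem:carry}
Suppose that $\ell\mid d$, and that $\Ext^i(\D(t),M^*\ot\D(rd))=0$ for all $t$ and all $i>g$. Then $r\cdot(d\bmod P)<(g+1)P$ for all $P\in\CP$.
\end{lem}
\begin{proof}
The kernel of $A\to k$ contains $\Phi_P(q^2)$, and hence contains a prime minimal over this element. The residue field $k_0$ of that prime has characteristic zero, and $q^2$ has order $P$ in it. Resolving $\D_A(t)$ over an integral $q$-Schur algebra shows that the Ext groups are computed, in every specialisation, by one bounded complex of finitely generated projective $A$-modules. By semicontinuity they vanish over $k_0$ for $i>g$.

We now work over $k_0$. Neither $d$ nor $rd$ is $-1$ modulo $P$. Put $m=r\lfloor d/P\rfloor$ and $h=\lfloor rd/P\rfloor-m$; we must show $h\leq g$. Let $\D_i$ be the Weyl module linked to $\D(rd)$ with highest weight in $[iP,(i+1)P)$. Some $\D(mP+c)$ with $c\leq P-2$ is a summand of $M$, by Lemma \ref{lem:stable}(3) if $m>0$ and because $\CF_r(d)\neq\emptyset$ if $m=0$. So $\D_m\mid M\ot V^{\ot s}$ for some $s$, by Lemma \ref{lem:split}. If $h\geq1$, dimension shifting along \eqref{eq:Q} and (F4) give
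$$\Ext^h(\D_m,\D_{m+h})\cong\Ext^1(\D_{m+h-1},\D_{m+h})\neq0.$$
Hence $\Ext^h(V^{\ot s},M^*\ot\D(rd))\neq0$, and so $h\leq g$.
\end{proof}

\subsection{The case $b\leq\ell-2$}
We use the notation of \S\ref{sec:M}. Let $c=0$ if $r$ is even and $c=b$ if $r$ is odd, so that $c\in\CF_r(b)$. Let $c_s$ be $c$ or $\bar c$ according as $r-s$ is even or odd, and put
$$T_s=Q(c_s)\ot Z_s\tw,\qquad T'_s=Q(\bar c_s)\ot(V\ot Z_s)\tw,\qquad w_s=sb+(r-s)\bar b.$$
By Lemmas \ref{lem:fusion}(1) and \ref{lem:layer}(1),
\begin{equation}\label{eq:tests}
T_s\mid M\ \text{ if }w_s\geq2\ell-2-c_s,\qquad T'_s\mid M\ \text{ if }w_s\geq2\ell+c_s.
\end{equation}
Let $W$ be the indecomposable summand of $M^\circ$ containing $\D(n\ell)$. By Lemma \ref{lem:stable}(1), $W$ is the sum, as a $u$-module, of $\D(n\ell)$ and a projective module.

\begin{lem}\label{lem:rank}
Suppose that $M$ is balanced, $\sigma\leq r-2$, and $T'_0,T_0,T_1,\dots,T_\sigma$ lie in $\add M$. Then $W\mid M^\circ/M^\circ_\sigma$.
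\end{lem}
\begin{proof}
Fix $s\leq\sigma$, and put $T=T_s$ and $S=L(c_s)\ot Z_s\tw$. Take $T'=T_{s-1}$ if $s>0$, and $T'=T'_0$ if $s=0$. In either case $T'=Q(\bar c_s)\ot Z'^{[1]}$, and $Z_s$ embeds in $V\ot Z'$. By (F3) some map $T\to T'$ is injective on the head, so that $\CR(T)=x\End T$. Also $\CL(T)\supseteq x\End T$, and equality holds as $M$ is balanced. Balance and Lemma \ref{lem:lift} now give
\begin{equation}\label{eq:rank}
\dim\big(\Hom(T,M)x\big)=\dim\big(x\Hom(M,T)\big)=\dim\Hom(M,S).
\end{equation}
The left side is the rank of the restriction map $\Hom(T,M)\to\Hom(S,M)$.

Choose a complete discrete valuation ring $\CO$ of characteristic zero with residue field $k$ and fraction field $K$, in which $q^{\frac12}$ lifts so that $q^2$ has order $\ell$. The Frobenius twist, the tilting modules and the sequence \eqref{eq:two} are defined over $\CO$. By Nakayama's lemma, if $\Ext^1$ between the reductions of two lattices vanishes, then it vanishes over $\CO$, and Hom between them commutes with reduction. In particular \eqref{eq:ext} and Lemma \ref{lem:layer} hold over $\CO$, and $j$ lifts to $\CO$.

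By Lemma \ref{lem:stable}(3) and (F4), $M_K$ is the sum of a tilting module and modules $\D_K(n\ell+c')$. The module $S_K$ is self-dual. As $s\leq r-2$, it has no composition factor in common with any $\D_K(n\ell+c')$, by \eqref{eq:two}. Therefore
$$\operatorname{rank}\Hom(S_\CO,M_\CO)=\dim\Hom(M_K,S_K)\leq\dim\Hom(M,S).$$
By \eqref{eq:rank}, the restriction map $\Hom(T_\CO,M_\CO)\to\Hom(S_\CO,M_\CO)$ is surjective modulo the maximal ideal. So it is surjective.

The layers of $L(c)\ot M^\circ$ are the modules $L(c)\ot L(\ell-2)^{\ot(r-s)}\ot Z_s\tw$, and $L(c_s)$ is the only summand of $L(c)\ot L(\ell-2)^{\ot(r-s)}$ which is not $u$-projective. Apply Lemma \ref{lem:layer}(2) over $\CO$ to $j$, reduce to $k$, and compose with the left inverse of Lemma \ref{lem:stable}(2). We obtain an endomorphism of $L(c)\ot M^\circ$ which kills $L(c)\ot M^\circ_\sigma$ and is the identity modulo null maps. Its normalised partial trace over $L(c)$ is an endomorphism of $M^\circ$ which kills $M^\circ_\sigma$ and is the identity modulo null maps. Since $W$ is indecomposable and not $u$-projective, the component of this endomorphism in $\End W$ is invertible. The lemma follows.
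\end{proof}

\begin{prop}\label{prop:regular}
In the setting of \S\ref{sec:M}, if $\ell\geq3$, $r\geq8$ and $M$ is balanced, then $ra$ has no carries and $(r-1)b<\ell$.
\end{prop}
\begin{proof}
{\em Step 1.} Suppose that $(r-2)b+c\geq2\ell$. Then $T_{r-1},T'_{r-1}\in\add M$ by \eqref{eq:tests}. There is a non-zero map $Z_{r-1}\to\D(n-1)$, since there is one generically. By Lemma \ref{lem:stable} it gives a map $L(c)\ot L(\ell-2)\ot Z_{r-1}\tw\to M$ which is not null. Its restriction to the summand $L(\bar c)\ot Z_{r-1}\tw$ is then not null, contrary to Lemma \ref{lem:key}.

Hence $(r-2)b+c<2\ell$, so $\ell\geq\max(3,3b+1)$. This implies $8\bar b\geq2\ell$, and so $w_0\geq2\ell+c_0$. Thus $T_0,T'_0\in\add M$.

{\em Step 2.} We claim that $T_s\in\add M$ for all $s\leq r-2$. If $b\geq1$ this follows from \eqref{eq:tests}, because $w_s$ is linear in $s$ and $w_0,w_{r-2}\geq2\ell$.

Let $b=0$, so that $M=M^\circ$. Then \eqref{eq:tests} covers $s\leq r-3$, and Lemma \ref{lem:rank} gives $W\mid M/M_{r-3}$. Use Lemma \ref{lem:layer}(1) to split off the $u$-projective part of the bottom layer of this quotient. We find that $W$ is a summand of a layered module $M'$ with three $u$-semisimple layers and no factor $\St$, whose bottom layer $B$ is a sum of copies of $Z_{r-2}\tw$.

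Write $W=\D(d r)\oplus I$ over $u$, with $I$ projective, and let $S$ be the $u$-socle of $I$. It lies in the square of the $u$-radical of $M'$, and hence in $B$. No non-zero vector of $\D(rd)$ with weight in $\ell\Z$ is killed by both $E$ and $F$. So $S$ is the whole part of the $u$-socle of $W$ which has the type of $B$. Hence $S=W\cap B$, and the projection $M'\to W$ maps $B$ onto $S$. Thus $S=Z\tw$ with $Z\in\add Z_{r-2}$.

By \eqref{eq:ext}, the map $B\to S\subset Q(0)\ot Z\tw$ extends to $M'$. The extension kills $\D(rd)$, because the weights of $Q(0)\ot Z\tw$ are less than $rd$. It is injective on $S$, and both $I$ and $Q(0)\ot Z\tw$ are $u$-injective hulls of $S$. So we have an exact sequence
$$0\to\D(rd)\to W\to Q(0)\ot Z\tw\to0.$$
By \eqref{eq:kempf}, the last two terms have good filtrations after tensoring with $M^*$. Lemma \ref{lem:carry} with $g=1$ gives $r\cdot(d\bmod P)<2P$, and so $2\cdot(d\bmod P)<P$, for all $P\in\CP$. By Lemma \ref{lem:split} and \eqref{eq:cg}, $\D(d)^{\ot2}$ therefore has the summand $\D(d-1)^{\ot2}=\St^{\ot2}\ot(\D(a-1)^{\ot2})\tw$. Since $Q(0)\mid\St^{\ot2}$,
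$$Q(0)\ot(\D(a-1)^{\ot2})\tw\ot\D(d)^{\ot(r-2)}\ \mid\ M.$$
The top layer of the left side is $T_{r-2}$, and it splits off by Lemma \ref{lem:layer}(1). This proves the claim.

{\em Step 3.} Lemma \ref{lem:rank} now gives $W\mid M^\circ/M^\circ_{r-2}$. This quotient has two $u$-semisimple layers and no factor $\St$, so it has no non-zero projective $u$-submodule. Hence $W=\D(n\ell)$, and $(M^\circ)^*\ot\D(n\ell)$ is tilting. Lemma \ref{lem:carry}, applied to $a\ell$ with $g=0$, shows that $ra$ has no carries. Finally $(r-1)b<\ell$ by Proposition \ref{prop:triple}.
\end{proof}

\subsection{The case $b=\ell-1$}
Here we need an obstruction coming from the cell order.

\begin{lem}\label{lem:chain}
Let $m\geq2$, and let $X_0,\dots,X_m$ be indecomposable summands of $M$ such that $\dim\Hom(X_i,X_j)$ is $2$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger. Suppose that for $|i-j|=1$, there is a non-zero composite $X_i\to X_j\to X_i$ precisely when $0<j<m$. Then $\End M$ is not cellular.
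\end{lem}
\begin{proof}
Suppose that it is. Let $e_i$ be an idempotent with image $X_i$, and let $\lambda_i$ label the corresponding simple module. Write $C(\lambda)$ for the cell modules, and say that $X_i$ {\em meets} $\lambda$ if $e_iC(\lambda)\neq0$. By \cite[\S3]{GL},
$$\dim\Hom(X_i,X_j)=\textstyle\sum_\lambda\dim e_iC(\lambda)\cdot\dim e_jC(\lambda).$$
So $X_i$ meets exactly two cells, namely $\lambda_i$ and a lower one. Moreover $X_i$ and $X_{i+1}$ meet exactly one common cell $\nu_i$, and $\nu_0,\dots,\nu_{m-1}$ are distinct.

Let $X_i,X_j$ be adjacent, with common cell $\nu$. Modulo lower cells, the composite $X_i\to X_j\to X_i$ is given by the cellular form on $e_j^*C(\nu)\times e_jC(\nu)$. This form is non-zero exactly when $\nu=\lambda_j$. If $\nu$ is neither $\lambda_i$ nor $\lambda_j$, then neither module meets a cell below $\nu$, so both composites vanish. The hypothesis excludes this. It also excludes $\nu=\lambda_0$ and $\nu=\lambda_m$. So the $m$ distinct cells $\nu_i$ lie among $\lambda_1,\dots,\lambda_{m-1}$, which is impossible.
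\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Propositions \ref{prop:suff} and \ref{prop:regular}, it remains to prove (ii) when $b=\ell-1$, $r\geq8$, $\ell p$ is odd and $E_r(d,k)$ is cellular. Write $d+1=P(d'+1)$ with $P\in\CP$ and $p\nmid d'+1$. Let $d'=a'p+b'$ with $0\leq b'\leq p-2$. Then $a'\geq1$, as $\D(d)$ is not simple. By Lemma \ref{lem:bal} and Proposition \ref{prop:regular}, applied to $d'$, the product $ra'$ has no carries and $(r-1)b'<p$. In particular $r<p$.

Put $e=P(b'+1)-1$. Condition (ii) now amounts to $re<pP$. We suppose that $re\geq pP$, and construct a chain as in Lemma \ref{lem:chain}.

If $P\neq\ell$, then $r(b'+1)>p>r$ gives $r(p(b'+1)-1)\geq p^2$. So the same inequality holds for the $\U'$-weight $p(d'+1)-1$. As $\ell$ and $p$ are odd, $\St\mid\St^{\ot r}$ for both $\U$ and $\U'$. Repeated use of the fully faithful functor $\St\ot(-)\tw$ therefore carries a chain for that weight to a chain for $d$. So we may assume that $P=\ell$. Then $M=\St^{\ot r}\ot M'^{[1]}$ with $M'=\D(d')^{\ot r}$.

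Put $n'=ra'$. Define $\gamma_0,\dots,\gamma_p\in[0,\ell-2]$ by the conditions $\gamma_{i+1}=\bar\gamma_i$, $\bar\gamma_p\in\{0,1\}$ and $\ell p+\bar\gamma_p\equiv re\pmod2$. Then $\ell i+\bar\gamma_i$ is at most $re$ and has the parity of $re$, for each $i$. Let
$$X_i=Q(\gamma_i)\ot\D(n'p+i-1)\tw\qquad(0\leq i\leq p).$$

We check that $X_i\mid M$. Let $t$ be the distance from $i-1$ to the set $\CF_r(b')$ for $\U'$. By Lemmas \ref{lem:stable}(3) and \ref{lem:split}, $\D(n'p+i-1)\mid V^{\ot t}\ot M'$. By Lemma \ref{lem:fusion}(2), either $t\leq2$ or $t=i-1-rb'$. In both cases $\ell+\bar\gamma_i+\ell t\leq r(\ell-1)$, and the two sides have the same parity. So $Q(\gamma_i)\ot(V^{\ot t})\tw$ lies in $\add\St^{\ot r}$, by (F1) and Lemma \ref{lem:fusion}(1). As $X_i$ is indecomposable by (F3), it is a summand of $M$.

The dimensions of the Hom spaces are as required, by \eqref{eq:Q} and \eqref{eq:dim}. For $|i-j|=1$, (F3) shows that there is a non-zero composite $X_i\to X_j\to X_i$ if and only if
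$$\D(n'p+i-1)\mid V\ot\D(n'p+j-1).$$
This holds for $0<j<p$ by Lemma \ref{lem:split}. It fails for $j=0$ and $j=p$, because the right side is then projective over the small quantum group of $\U'$ and the left side is not. Lemma \ref{lem:chain} gives the desired contradiction.
\end{proof}

\end{document}
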